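# An energy proof of optimal decay for the wave–heat system with Coleman–Gurtin law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dell'Oro, Paunonen and Seifert proved that classical solutions of a one-dimensional wave equation coupled to a Coleman–Gurtin heat equation decay at the optimal rate $t^{-2}$, and that the resolvent grows with optimal exponent $1/2$. We give a short elementary proof under the same hypotheses. Both upper bounds follow from the inequality
$$\int_0^\infty\|S(t)z\|^2\,dt\le K\|z\|^{3/2}\|z\|_{D(A)}^{1/2},$$
which we prove by integration by parts. Both lower bounds follow from one explicit family of approximate eigenvectors. The proof uses no systems theory and no theorem converting resolvent bounds into decay rates.

## 1. The theorem

Let $\mu:(0,\infty)\to[0,\infty)$ be non-increasing, locally absolutely continuous and integrable. It may be unbounded near zero. Put
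$$g(s)=\int_s^\infty\mu(\tau)\,d\tau,\qquad \kappa=g(0),$$
and assume $\int_0^\infty g=1$. The system is
$$
\begin{gathered}
u_{tt}=u_{xx}\ \text{ on }(-1,0),\qquad w_t=\phi_{xx}\ \text{ on }(0,1),\qquad 
\phi(t)=w(t)+\int_0^\infty g(s)w(t-s)\,ds,\\
u(-1,t)=w(1,t)=0,\qquad u_t(0,t)=w(0,t),\qquad u_x(0,t)=\phi_x(0,t).
\end{gathered}
$$

We use the history formulation of Dafermos, exactly as in [6]. All spaces are complex, and $\|\cdot\|_2$ is the $L^2$ norm in $x$. Let
$$U=\{u\in H^1(-1,0):u(-1)=0\},\qquad V=\{w\in H^1(0,1):w(1)=0\},$$
with norms $\|u_x\|_2$ and $\|w_x\|_2$. Define
$$\mathcal M=L^2((0,\infty),\mu(s)\,ds;V),\qquad 
\mathcal H=U\times L^2(-1,0)\times L^2(0,1)\times\mathcal M,$$
and write $\|\cdot\|$ for the Hilbert norm of $\mathcal H$. If $\mu$ eventually vanishes, the variable $s$ ranges over the interval $\{\mu>0\}$.

For $z=(u,v,w,\eta)$ set
$$\phi=w+\int_0^\infty\mu(s)\eta(s)\,ds,\qquad Az=(v,\ u_{xx},\ \phi_{xx},\ w-\eta_s).$$
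The domain $D(A)$ consists of those $z\in\mathcal H$ for which
$$
\begin{gathered}
u\in H^2(-1,0),\quad v\in U,\quad w\in V,\quad \phi\in H^2(0,1),\quad \eta_s\in\mathcal M,\\
\eta|_{s=0}=0,\qquad v(0)=w(0),\qquad u_x(0)=\phi_x(0).
\end{gathered}
$$
It carries the norm $\|z\|_A=\|z\|+\|Az\|$.

The decay hypothesis of [6] is that, for some $C\ge1$ and $\delta>0$,
$$\mu(t+s)\le Ce^{-\delta t}\mu(s)\qquad(t\ge0,\ s>0).\tag{H}$$
Integrating in $t$ gives $g\le\Theta\mu$ with $\Theta=C/\delta$. This is our only use of (H). We put
$$K=11+4\Theta+40\kappa\Theta .$$

**Theorem.**

**(a)** *The operator $A$ generates a contraction semigroup $(S(t))_{t\ge0}$ on $\mathcal H$.*

**(b)** *Assume* (H). *For every $z\in D(A)$,*
$$\|S(t)z\|\le 256K^2\,t^{-2}\|z\|_A\qquad(t>0),\tag{1}$$
*and $\|S(t)z\|=o(t^{-2})$ as $t\to\infty$. The spectrum of $A$ lies in the open left half-plane, and*
$$\|(i\lambda-A)^{-1}\|\le3K(2+|\lambda|)^{1/2}\qquad(\lambda\in\mathbb R).\tag{2}$$
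*In particular, $\|S(t)A^{-1}\|=O(t^{-2})$.*

**(c)** *Whether or not* (H) *holds, there is $c>0$ such that*
$$\|(i\pi n-A)^{-1}\|\ge c\sqrt n,\qquad \|S(t)\|_{D(A)\to\mathcal H}\ge c\,t^{-2}\tag{3}$$
*for all integers $n\ge1$ with $i\pi n\in\rho(A)$ and all $t\ge1$. For every positive function $r(t)=o(t^{-2})$ there is $z\in D(A)$ with*
$$\limsup_{t\to\infty}\frac{\|S(t)z\|}{r(t)}=\infty .$$

## 2. Previous work and what is new

Without memory, the sharp rate was found by Zhang and Zuazua [14] through spectral analysis. Batty, Paunonen and Seifert [3] later gave a resolvent approach. The system with memory was first studied by Q. Zhang [13], who proved well-posedness under stronger assumptions on the kernel, and the failure of exponential stability for exponential kernels.

The optimal decay theorem is due to Dell'Oro, Paunonen and Seifert [6, Theorems 3.1, 3.4, 4.2 and Proposition 4.3, arXiv numbering]. Their proof has the following parts.

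- Each half of the system is realised as a regular linear system.
- The thermal half is shown to be exponentially stable by the Gearhart–Prüss theorem.
- The real part of its transfer function is bounded below, with separate arguments for large and bounded frequencies.
- A feedback theorem of Paunonen [10] gives the resolvent bound, and the Borichev–Tomilov theorem [4] turns it into decay.
- Optimality follows from an exact solution of a resolvent equation and further abstract results, including [2].

Two later approaches are relevant. Akil, Fragnelli and Issa [1] prove the upper bound for a degenerate wave equation, using frequency-domain multipliers, contradiction arguments and [4]. They require a bounded $C^1$ kernel with $\mu'\le-\delta\mu$, and refer to [6] for optimality in the non-degenerate case. Nicaise, Paunonen and Seifert [9] give a more flexible coupling theorem. Applying it here still requires resolvent bounds for two subsystems, the transfer function estimate, and [4].

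**What is new is the proof.** All the machinery for the upper bounds is replaced by the four short estimates in Section 4. The main observation is that the heat flux $q=\phi_x$ satisfies
$$q_{xx}=(w_t)_x.$$
Thus the dissipation of the solution controls $q$, and the dissipation of its time derivative controls $q_{xx}$. Interpolation then controls $q$ at the interface at the cost of a quarter of a time derivative, which gives the sharp rate. To my knowledge, this is the first proof of the theorem by energy estimates in the time domain. It also gives explicit constants in (1) and (2), and a lower bound at every time $t\ge1$.

Several ingredients are known, and we prove each where it is needed. The $g$-weighted norm of the history, the convolution estimate in Section 3 and the idea of testing at resonant frequencies all appear in [6]. The wave multiplier and the trace inequality are classical. Time-domain methods were applied to multidimensional wave–heat systems, with slower rates, in [12]. Deducing decay from integrability of orbits goes back to Datko [5], and a polynomial version is due to Paunonen, Seifert and Vanspranghe [11].

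We quote only textbook facts: the Lax–Milgram, Lumer–Phillips and uniform boundedness theorems, and basic properties of generators [7, 8]. The block operator representation used in [6] and the description of the spectrum in its appendix are not needed, and we do not reprove them.

## 3. Dissipation and generation: proof of (a)

Let $z\in D(A)$. Take $m=\mu$ or, if (H) holds, $m=g$. The function $N(s)=\|\eta(s)\|_V^2$ satisfies $N(0)=0$ and $mN'\in L^1$. Writing $m(s)=\int_s^\infty(-m')$ in $\int mN'$ and applying Fubini's theorem gives
$$2\operatorname{Re}\int_0^\infty m\,\langle\eta_s,\eta\rangle_V\,ds=\int_0^\infty(-m')\,\|\eta\|_V^2\,ds\ \ge0.\tag{4}$$

Now integrate by parts in $x$. The interface terms $u_x(0)\overline{v(0)}$ and $-\phi_x(0)\overline{w(0)}$ cancel, and $\langle w,\eta\rangle_{\mathcal M}=\langle w,\phi-w\rangle_V$. By (4) with $m=\mu$,
$$\operatorname{Re}\langle Az,z\rangle=-\|w_x\|_2^2-\operatorname{Re}\langle\eta_s,\eta\rangle_{\mathcal M}\le-\|w_x\|_2^2.\tag{5}$$

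By the Lumer–Phillips theorem, a dissipative operator $A$ on a Hilbert space generates a contraction semigroup if $I-A$ is onto. So it remains to solve $(I-A)z=(f_1,f_2,f_3,f_4)\in\mathcal H$.

Put $\xi(s)=\int_0^se^{\tau-s}f_4(\tau)\,d\tau$. Since $\mu$ is non-increasing,
$$\sqrt{\mu(s)}\,\|\xi(s)\|_V\le\int_0^se^{\tau-s}\sqrt{\mu(\tau)}\,\|f_4(\tau)\|_V\,d\tau .$$
Young's convolution inequality gives $\xi\in\mathcal M$, and hence $\xi_s=f_4-\xi\in\mathcal M$.

For $y\in H_0^1(-1,1)$, let $v$ and $w$ be its restrictions to $(-1,0)$ and $(0,1)$, and set
$$u=v+f_1,\qquad \eta(s)=(1-e^{-s})w+\xi(s).$$
Then the first and fourth equations hold, $v(0)=w(0)$, and $\eta$ satisfies its domain conditions. Also $\phi=aw+\psi$, where $a=1+\int\mu(s)(1-e^{-s})\,ds\ge1$ and $\psi=\int\mu\xi\,ds\in V$.

Let $(b,d,F)$ equal $(1,(f_1)_x,f_2)$ on $(-1,0)$ and $(a,\psi_x,f_3)$ on $(0,1)$. By Lax–Milgram, we can choose $y$ to be the weak solution of
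$$y-(by_x+d)_x=F\quad\text{on }(-1,1).$$
The function $by_x+d$ then belongs to $H^1(-1,1)$. It equals $u_x$ on the left and $\phi_x$ on the right. Hence $u,\phi\in H^2$, $u_x(0)=\phi_x(0)$, and the second and third equations hold. ∎

## 4. The main inequality

**Proposition.** *Assume* (H). *For every $z\in D(A)$,*
$$\int_0^\infty\|S(t)z\|^2\,dt\le K\|z\|^{3/2}\|z\|_A^{1/2}.\tag{6}$$

*Proof.* Since $D(A^2)$ is dense in $D(A)$, Fatou's lemma allows us to assume $0\ne z\in D(A^2)$. Write $S(t)z=(u,v,w,\eta)(t)$. Both $S(t)z$ and $S(t)Az$ are classical solutions.

**Step 1: the temperature.** The third components of these two solutions are $w$ and $\phi_{xx}$. Applying (5) to each and integrating in time gives
$$\int_0^\infty\|w_x\|_2^2\,dt\le\tfrac12\|z\|^2,\qquad 
\int_0^\infty\|\phi_{xxx}\|_2^2\,dt\le\tfrac12\|Az\|^2.\tag{7}$$

**Step 2: the history.** Let $G(t)=\int_0^\infty g\,\|\eta\|_V^2\,ds$, so that $0\le G\le\Theta\|\eta\|_{\mathcal M}^2$. We use $\eta_t=w-\eta_s$, identity (4) with $m=g$, and Cauchy–Schwarz with $\int g=1$:
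$$
\begin{aligned}
G'&=2\operatorname{Re}\int_0^\infty g\,\langle w,\eta\rangle_V\,ds-\|\eta\|_{\mathcal M}^2\\
&\le2\sqrt\Theta\,\|w_x\|_2\|\eta\|_{\mathcal M}-\|\eta\|_{\mathcal M}^2
\le2\Theta\|w_x\|_2^2-\tfrac12\|\eta\|_{\mathcal M}^2 .
\end{aligned}
$$
Integrate in time and use (7). Since also $\|\phi_x\|_2^2\le2\|w_x\|_2^2+2\kappa\|\eta\|_{\mathcal M}^2$, we obtain
$$\int_0^\infty\|\eta\|_{\mathcal M}^2\,dt\le4\Theta\|z\|^2,\qquad 
\int_0^\infty\|\phi_x\|_2^2\,dt\le(1+8\kappa\Theta)\|z\|^2.\tag{8}$$

**Step 3: the flux at the interface.** For $q\in H^2(0,1)$ and $0<h\le1$,
$$|q(0)|^2\le5\big(h^{-1}\|q\|_2^2+h^3\|q_{xx}\|_2^2\big).\tag{9}$$
Indeed, with $k(x)=x(1-x)^2$ we have $q(0)=\int_0^1(kq_{xx}-k_{xx}q)\,dx$ and $\|k\|_2^2+\|k_{xx}\|_2^2\le5$. Cauchy–Schwarz gives the case $h=1$. Applying that case to $x\mapsto q(hx)$ gives (9).

Take $q=\phi_x(\cdot,t)$ and $h=(\|z\|/\|z\|_A)^{1/2}$. By (7) and (8),
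$$
\begin{aligned}
\int_0^\infty|\phi_x(0,t)|^2\,dt
&\le5(1+8\kappa\Theta)h^{-1}\|z\|^2+\tfrac52h^3\|Az\|^2\\
&\le(8+40\kappa\Theta)\|z\|^{3/2}\|z\|_A^{1/2}.
\end{aligned}\tag{10}
$$

**Step 4: the wave.** Let $J(t)=2\operatorname{Re}\int_{-1}^0(1+x)u_x\bar v\,dx$, so that $|J(t)|\le\|z\|^2$. Since $u_t=v$ and $v_t=u_{xx}$, the interface conditions give
$$J'=\int_{-1}^0(1+x)\,\partial_x\big(|v|^2+|u_x|^2\big)\,dx
=|w(0,t)|^2+|\phi_x(0,t)|^2-\|v\|_2^2-\|u_x\|_2^2 .$$
Integrate in time and add the two remaining components of the norm:
$$\int_0^\infty\|S(t)z\|^2\,dt\le2\|z\|^2+\int_0^\infty\Big(|w(0,t)|^2+\|w\|_2^2+\|\eta\|_{\mathcal M}^2+|\phi_x(0,t)|^2\Big)dt .$$
Because $w(1,t)=0$, both $|w(0,t)|$ and $\|w\|_2$ are at most $\|w_x\|_2$. Now (7), (8), (10) and $\|z\|\le\|z\|_A$ give (6) with the constant
$$2+1+4\Theta+(8+40\kappa\Theta)=K.\qquad\blacksquare$$

## 5. The upper bounds: proof of (b)

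**Decay.** Let $\|z\|_A=1$. The norm $\|S(t)z\|$ is non-increasing and $\|S(t)z\|_A\le1$. Applying (6) to $S(t)z$ therefore gives
$$t\,\|S(2t)z\|^2\le\int_t^{2t}\|S(\tau)z\|^2\,d\tau\le K\|S(t)z\|^{3/2}.$$
In terms of $Q(t)=t^2\|S(t)z\|$, this says $Q(2t)^2\le16K\,Q(t)^{3/2}$. So for each $T>0$, the finite number $Q_T=\max_{[0,T]}Q$ satisfies $Q_T^2\le16K\,Q_T^{3/2}$. Hence $Q_T\le256K^2$, which proves (1).

By density and contractivity, (1) implies $S(t)f\to0$ for every $f\in\mathcal H$. For $z\in D(A)$, a second application of (1) gives
$$t^2\|S(2t)z\|\le256K^2\big(\|S(t)z\|+\|S(t)Az\|\big)\longrightarrow0 .$$
Thus $\|S(t)z\|=o(t^{-2})$.

**Resolvent.** For $z\in D(A)$ and $\lambda\in\mathbb R$, the derivative of $t\mapsto e^{-i\lambda t}S(t)z$ has norm at most $\|(i\lambda-A)z\|$. Hence, with or without (H),
$$\|S(t)z\|\ge\|z\|-t\,\|(i\lambda-A)z\|.\tag{11}$$

Let $\|z\|=1$ and $\varepsilon=\|(i\lambda-A)z\|$. By (6) and (11), $\varepsilon>0$. If $\varepsilon\le1$, then $\|z\|_A\le2+|\lambda|$, and the same two inequalities give
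$$\frac1{3\varepsilon}=\int_0^{1/\varepsilon}(1-\varepsilon t)^2\,dt\le K(2+|\lambda|)^{1/2}.$$
This bound on $1/(3\varepsilon)$ is trivial if $\varepsilon>1$. Therefore
$$\|z\|\le3K(2+|\lambda|)^{1/2}\|(i\lambda-A)z\|\qquad(z\in D(A)).\tag{12}$$

By (a), the open right half-plane lies in $\rho(A)$. A spectral point on $i\mathbb R$ would thus be a boundary point of the spectrum, and hence an approximate eigenvalue [7, Proposition IV.1.10]. This is excluded by (12). So $i\mathbb R\subset\rho(A)$, and (12) gives (2). ∎

## 6. Optimality: proof of (c)

We attach a thermal boundary layer to a standing wave. For $n\ge1$ let
$$\lambda=\pi n,\qquad \omega=(1+i)\sqrt{\lambda/2},\qquad 
\ell=1+\int_0^\infty\mu(s)\frac{1-e^{-i\lambda s}}{i\lambda}\,ds .$$
Then $\omega^2=i\lambda$ and $|\ell-1|\le2\kappa/\lambda$. Define $z_n=(u,v,w,\eta)$ by
$$
\begin{aligned}
w(x)&=\frac{e^{-\omega}-e^{-\omega x}}{\omega},&
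\eta(s)&=\frac{1-e^{-i\lambda s}}{i\lambda}\,w,\\
v(x)&=i\ell\sin\lambda x+w(0)(1-x^2)\cos\lambda x,\qquad&
u&=\frac{v}{i\lambda}.
\end{aligned}
$$
We have $\eta,\eta_s\in\mathcal M$, $\eta|_{s=0}=0$ and $\phi=\ell w$. Moreover,
$$u(-1)=v(-1)=w(1)=0,\qquad v(0)=w(0),\qquad u_x(0)=\ell=\phi_x(0).$$
Thus $0\ne z_n\in D(A)$.

The first and fourth components of $(i\lambda-A)z_n$ vanish. The other two are
$$
\begin{aligned}
i\lambda v-u_{xx}&=iw(0)\big(4x\sin\lambda x-2\lambda^{-1}\cos\lambda x\big),\\
i\lambda w-\ell w_{xx}&=\omega e^{-\omega}+(\ell-1)\,\omega e^{-\omega x}.
\end{aligned}
$$
Both are $O(\lambda^{-1/2})$ uniformly in $x$, because $|w(0)|\le2\lambda^{-1/2}$, $|\omega|=\lambda^{1/2}$ and $|e^{-\omega}|=e^{-\sqrt{\lambda/2}}$. On the other hand,
$$\|z_n\|\ge\|v\|_2\ge\frac{|\ell|}{\sqrt2}-|w(0)|\longrightarrow\frac1{\sqrt2}.$$
So for some $B\ge1$, the unit vectors $e_n=z_n/\|z_n\|$ satisfy
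$$\|(i\pi n-A)e_n\|\le Bn^{-1/2}\qquad(n\ge1).\tag{13}$$
This proves the first bound in (3).

Given $t\ge1$, take $n=\lceil4B^2t^2\rceil\le5B^2t^2$. By (11) and (13),
$$\|S(t)e_n\|\ge\tfrac12,\qquad \|e_n\|_A\le1+\pi n+B\le18B^2t^2 .$$
Hence both bounds in (3) hold with $c=1/(36B^2)$.

Finally, let $0<r(t)=o(t^{-2})$. By (3), the norms of the operators $r(j)^{-1}S(j):D(A)\to\mathcal H$ tend to infinity as the integer $j\to\infty$. The uniform boundedness theorem gives $z\in D(A)$ with $\limsup_{j\to\infty}\|S(j)z\|/r(j)=\infty$. ∎

## References

1. M. Akil, G. Fragnelli, I. Issa, The energy decay rate of a transmission system governed by the degenerate wave equation with drift and under heat conduction with the memory effect, *Math. Nachr.* 297 (2024), 3766–3796; arXiv:2311.16296.
2. C. Batty, T. Duyckaerts, Non-uniform stability for bounded semi-groups on Banach spaces, *J. Evol. Equ.* 8 (2008), 765–780.
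3. C. Batty, L. Paunonen, D. Seifert, Optimal energy decay in a one-dimensional coupled wave–heat system, *J. Evol. Equ.* 16 (2016), 649–664.
4. A. Borichev, Yu. Tomilov, Optimal polynomial decay of functions and operator semigroups, *Math. Ann.* 347 (2010), 455–478.
5. R. Datko, Extending a theorem of A. M. Liapunov to Hilbert space, *J. Math. Anal. Appl.* 32 (1970), 610–616.
6. F. Dell'Oro, L. Paunonen, D. Seifert, Optimal decay for a wave-heat system with Coleman–Gurtin thermal law, *J. Math. Anal. Appl.* 518 (2023), 126706; arXiv:2101.11397.
7. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
8. A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
9. S. Nicaise, L. Paunonen, D. Seifert, Stability of abstract coupled systems, arXiv:2403.15253.
10. L. Paunonen, Stability and robust regulation of passive linear systems, *SIAM J. Control Optim.* 57 (2019), 3827–3856.
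11. L. Paunonen, D. Seifert, N. Vanspranghe, A non-uniform Datko–Pazy theorem for bounded operator semigroups, arXiv:2409.12764.
12. J. Rauch, X. Zhang, E. Zuazua, Polynomial decay for a hyperbolic–parabolic coupled system, *J. Math. Pures Appl.* 84 (2005), 407–470.
13. Q. Zhang, Stability analysis of an interactive system of wave equation and heat equation with memory, *Z. Angew. Math. Phys.* 65 (2014), 905–923.
14. X. Zhang, E. Zuazua, Control, observation and polynomial decay for a coupled heat-wave system, *C. R. Math. Acad. Sci. Paris* 336 (2003), 823–828.
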